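\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\bA}{\mathbb A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\bp}{\mathbf p}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\ind}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Hyperbolic linear sigma models on the plane]{The 't Hooft limit and the Smoluchowski-Kramers approximation for hyperbolic linear sigma models on the plane}
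\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Wick-ordered cubic stochastic damped wave equation on $\R^2$ with values in $N\times q$ matrices and with a coefficient $\eps^2$ in front of the second time derivative. We prove the Smoluchowski-Kramers approximation in operator norm, with a rate in $\eps$ that is uniform in $1\le q\le N$. For square matrices, at every coupling and for all $\eps$ below a threshold independent of $N$ and of time, we construct a global bounded solution of the corresponding wave equation in free probability. We show that the matrix dynamics converges to it strongly as $N\to\infty$. For $q=1$, we obtain the mean-field limit of the hyperbolic $O(N)$ linear sigma model on the plane. In both cases the limits $\eps\to0$ and $N\to\infty$ can be taken in either order or simultaneously.
\end{abstract}

\maketitle
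\tableofcontents

\section{Introduction}

\subsection{Matrix linear sigma model and the Smoluchowski-Kramers approximation}

Let $1\le q\le N$, $\lambda>0$ and $\mu\in\R$. We consider the following equation for a field $u$ on $\R_+\times\R^2$ with values in real $N\times q$ matrices:
\begin{equation}\label{eq}
\cL_\eps u=\mu u-\lambda\,uu^Tu+\sqrt2\,\xi,\qquad \cL_\eps=\eps^2\partial_t^2+\partial_t+1-\Delta .
\end{equation}
The entries of $\sqrt N\xi$ are independent space-time white noises. For $\eps>0$, this is the hyperbolic stochastic quantization of the $O(N)\times O(q)$ linear sigma model. For $\eps=0$ it is the parabolic one. Two choices of $q$ are of particular interest.

\begin{enumerate}
\item[(V)] $q=1$. With $\lambda=1$ and $\mu=0$, the entries of $\sqrt Nu$ solve the hyperbolic $O(N)$ linear sigma model of \cite{LLO,CLL}.
\item[(M)] $q=N$. This is a matrix $\Phi^4_2$-model in the scaling of 't Hooft \cite{tH}.
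\end{enumerate}

Our aim is to establish, in both cases and globally in time, the diagram
\[
\begin{CD}
\text{wave equation of size }N @>{N\to\infty}>> \text{limiting wave equation}\\
@V{\eps\to0}VV @VV{\eps\to0}V\\
\text{heat equation of size }N @>{N\to\infty}>> \text{limiting heat equation}
\end{CD}
\]
together with its diagonal. The vertical arrows are Smoluchowski-Kramers approximations.

Let us review what is known. For $N=1$, the renormalized heat equation was solved in \cite{DPD,MW}. The wave equation was solved in \cite{GKO,GKOT} on the torus and in \cite{Tol,OTWZ} on the plane. The limit $\eps\to0$ was studied on the torus in \cite{FHI,Zine}. In case (V), the limit $N\to\infty$ on the torus is due to Shen, Smith, Zhu and Zhu \cite{SSZZ} for the heat equation and to Liu, Liu and Oh \cite{LLO} for the wave equation; see \cite{DS} for the Gibbs measure on the plane. Czernik, Liu and Liu \cite{CLL} then proved the two iterated limits in the diagram for case (V) on the torus. They point out that their method gives no bound uniform in $\eps$ at finite $N$. They also list as open the Smoluchowski-Kramers approximation of singular equations on $\R^2$ and the mean-field limits on $\R^2$, proposed earlier in \cite[Section~9]{Shen} and \cite{LLO}.

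In case (V), the nonlinearity reduces in the limit to a deterministic potential. No such reduction occurs in case (M). There the expected limit is a cubic equation for an operator-valued \emph{master field}, driven by a white noise in the sense of free probability. For finitely many matrices, free diffusions of this kind go back to Biane and Speicher \cite{BS01}. Chandra, Hairer and Peev \cite{CHP} recently developed a solution theory for parabolic singular equations driven by free noise. We are not aware of earlier results on singular wave equations in free probability or on their approximation by random matrices.

\subsection{Main results on convergence of dynamics}

We write $|\cdot|$ for the operator norm of a matrix. The data $(u,\partial_tu)|_{t=0}=(\phi_0,\phi_1)$ are assumed to satisfy
\begin{equation}\label{data}
\sum_{i=0,1}\ \sum_{|m|\le2}\ \sup_{x\in\R^2}|\partial^m\phi_i(x)|\le A .
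\end{equation}
When $\eps=0$, the datum $\phi_1$ is not used.

Fix a smooth probability density $\varrho$ supported in $\{(t,x):|x|\le t\le1\}$. Put $\varrho_\eta=\eta^{-3}\varrho(\cdot/\eta)$ for $0<\eta\le1$, and $\varrho_0=\delta_0$. Let $\Psi=\Psi_{\eps,\eta}$ solve $\cL_\eps\Psi=\sqrt2\varrho_\eta*\xi$ with zero data. As in \cite{DPD,GKO}, we write $u=\Psi+v$ and apply Wick ordering. With a volume cutoff $\Lambda_L=[-L,L]^2$, $L\in\N$, this gives
\begin{equation}\label{veq}
\cL_\eps v=\mu v-\lambda vv^Tv+\ind_{\Lambda_L}\cN(v),\qquad (v,\partial_tv)|_{t=0}=(\phi_0,\phi_1),
\end{equation}
where
\[
\cN(v)=\mu\Psi-\lambda\big(\wick{\Psi\Psi^T\Psi}+\wick{\Psi\Psi^T}v+v\,\wick{\Psi^T\Psi}+\wick{\Psi v^T\Psi}+\Psi v^Tv+v\Psi^Tv+vv^T\Psi\big).
\]
For $\eta>0$, Wick ordering amounts to the replacement
\begin{equation}\label{wick}
uu^Tu\ \longmapsto\ uu^Tu-\tfrac{N+q+1}{N}\,\sigma u,\qquad \sigma(t)=N\,\E[\Psi_{11}(t,x)^2].
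\end{equation}
For $\eta=0$, the products are the usual ones, taken entry by entry; see Subsection~\ref{SUB:lwp}.

We denote the maximal solution of \eqref{veq} by $v_{\eps,\eta,L}$. Let $\cK=[0,T]\times\Lambda_R$ with $T,R\in\N$. If $\eps>0$, the restriction of $v_{\eps,0,L}$ to $\cK$ is the same for all $L\ge R+T/\eps$. We call it $v_\eps$, and we say that it \emph{exists on $\cK$} if one of these solutions lives beyond time $T$. If $\eps=0$, then $v_{0,0,2^j}$ is almost surely global and converges locally uniformly to a limit $v_0$ (Lemma~\ref{LEM:vol}). The solution of the renormalized equation \eqref{eq} on the plane is $u_\eps=\Psi_\eps+v_\eps$, where $\Psi_\eps=\Psi_{\eps,0}$.

\begin{theorem}[Uniform Smoluchowski-Kramers approximation]\label{THM:SK}
For every small $\kappa>0$ there is $\theta>0$ with the following property. Given $\lambda,\mu,A$ and $T,R,M\in\N$, there exists $\eps_1>0$ such that, for all $1\le q\le N$, all data satisfying \eqref{data} and all $0<\eps\le\eps_1$, with probability at least $1-e^{-MN}$, the solution $v_\eps$ exists on $\cK$ and
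\[
\sup_{\cK}|v_\eps-v_0|+\|\Psi_\eps-\Psi_0\|_{C^{-\kappa}(\cK)}\le\eps^\theta .
\]
\end{theorem}

The space-time norm $C^{-\kappa}$ is defined in Subsection~\ref{SUB:sch}. The case $N=1$ is the Smoluchowski-Kramers approximation for the $\Phi^4_2$-model on the plane.

We turn to case (M). Let $(\bA,\tau)$ be a $C^*$-algebra with a faithful tracial state. A tuple $Y^N$ of random $N\times N$ matrices \emph{converges strongly} to a tuple $Y$ in $\bA$ if, for every noncommutative $*$-polynomial $P$,
\[
\tfrac1N\operatorname{Tr}P(Y^N)\to\tau(P(Y))\quad\text{and}\quad|P(Y^N)|\to\|P(Y)\|\qquad\text{in probability.}
\]
We take data of the form
\begin{equation}\label{dataN}
\phi_i=\sum_{k=1}^mf_{i,k}D_k^N,\qquad f_{i,k}\in C_b^2(\R^2;\R),
\end{equation}
with matrices $D^N=(D^N_k)_{k\le m}$ independent of $\xi$. A Ginibre matrix will mean one with independent real $N(0,1/N)$ entries. We assume:

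\smallskip\noindent
(H) If $g_1,\dots,g_n$ are Ginibre matrices, independent of each other and of $D^N$, then $(D^N,g_1,\dots,g_n)$ converges strongly to $(D,c_1,\dots,c_n)$, where the $c_i$ are standard circular elements, $*$-free from each other and from $D$.

\smallskip\noindent
This is strong asymptotic freeness \cite{Voi,HT}. It holds, for example, when the $D_k^N$ are fixed polynomials in further independent Ginibre matrices and their transposes, multiples of the identity included. To see this, apply \cite[Theorem~1.3 and Section~2.3]{BBvH} to the independent self-adjoint matrices $g+g^T$ and $i(g-g^T)$.

Let $\bA$ contain $D$ and a circular white noise $\xi$ on $\R_+\times\R^2$ that is $*$-free from $D$. The \emph{free equation} is
\begin{equation}\label{free}
\cL_\eps u=\mu u-\lambda\big(uu^*u-2\sigma u\big)+\sqrt2\,\xi ,
\end{equation}
with $D^N$ replaced by $D$ in the data. For $\eta>0$, its regularization \eqref{veq} is a classical equation for a bounded continuous $\bA$-valued function $v^\infty_{\eps,\eta,L}$. As usual for a singular equation, a solution of \eqref{free} means the limit of these regularizations.

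\begin{theorem}['t Hooft limit]\label{THM:M}
Let $q=N$, $\lambda>0$, $\mu\in\R$, and assume \eqref{dataN} and \textup{(H)}. There exist $\eps_0,C_*>0$, depending only on $\lambda$, $\mu$ and a bound for $\sum_{i,k}\|f_{i,k}\|_{C^2}\|D_k\|$, such that the following hold.

\smallskip\noindent
\textup{(i) (Global solution of the free equation)} For $0\le\eps\le\eps_0$, each $v^\infty_{\eps,\eta,L}$ is global. As $\eta\to0$ and $L\to\infty$, it converges in norm, locally uniformly, to a function $v^\infty_\eps$, and
\[
\sup_{\R_+\times\R^2}\|v^\infty_\eps\|\le C_* .
\]
We put $u^\infty_\eps=\Psi^\infty_\eps+v^\infty_\eps$, where $\Psi^\infty_\eps$ is the free stochastic convolution.

\smallskip\noindent
\textup{(ii) (Free Smoluchowski-Kramers approximation)} We have $\sup_\cK\|v^\infty_\eps-v^\infty_0\|\le C(\cK)\,\eps^\theta$.

\smallskip\noindent
\textup{(iii) (Convergence of the matrix dynamics)} Let $\eps_N\to\eps$ in $[0,\eps_0]$. For every $\cK$, the matrix solution $u^N_{\eps_N}$ exists on $\cK$ with probability tending to $1$. For all $t_1,\dots,t_n\ge0$ and real $\psi_1,\dots,\psi_n\in C_c^\infty(\R^2)$,
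\[
\big(\av{u^N_{\eps_N}(t_i),\psi_i}\big)_{i\le n}\ \text{ converges strongly to }\ \big(\av{u^\infty_\eps(t_i),\psi_i}\big)_{i\le n}.
\]
\end{theorem}

In case (V), the limit is the mean-field equation of \cite{SSZZ,LLO,CLL},
\begin{equation}\label{mf}
\cL_\eps u=\mu u-\lambda\,\E[u^2-\Psi^2]\,u+\sqrt2\,\xi ,
\end{equation}
with a scalar white noise. We regularize it as in \eqref{veq} and regard it as an equation with values in $\bA=L^2(\Omega)$. Let $\xi^j$, $j\in\N$, be independent white noises. Let $(D^j_k)_{k\le m}$, $j\in\N$, be i.i.d.\ square integrable random vectors, independent of the noises. In \eqref{eq} and \eqref{dataN} we take $\xi=N^{-1/2}(\xi^j)_{j\le N}$ and $D^N_k=N^{-1/2}(D_k^j)_{j\le N}$.

\begin{theorem}[Mean-field limit on the plane]\label{THM:V}
Let $q=1$. Parts \textup{(i)} and \textup{(ii)} of Theorem~\ref{THM:M} hold for \eqref{mf}, with the norm of $L^2(\Omega)$. Let $u^j_\eps$ be the solution of \eqref{mf} built from $(D^j,\xi^j)$. Let $\eps_N\to\eps$ in $[0,\eps_0]$, and let $u^{N,j}$ be the $j$th entry of $\sqrt Nu^N_{\eps_N}$. Then $u^N_{\eps_N}$ exists on any $\cK$ with probability tending to $1$. For $t\ge0$ and $\psi\in C_c^\infty(\R^2)$,
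\[
\frac1N\sum_{j=1}^N\big|\av{u^{N,j}(t)-u_\eps^j(t),\psi}\big|^2\longrightarrow0\qquad\text{in probability,}
\]
and the summand with any fixed index $j$ also tends to $0$ in probability.
\end{theorem}

Theorem~\ref{THM:SK} followed by the choice $\eps_N=0$ gives one route around the diagram. The choice $\eps_N=\eps$ followed by part (ii) gives the other. An arbitrary sequence $\eps_N\to0$ gives the diagonal.

We now describe the proof. The arguments of \cite{GKOT,LLO,CLL} rest on the energy. For square matrices, the energy controls only normalized Schatten norms, and there is no Sobolev embedding in the matrix index. We therefore work in operator norm, where two difficulties arise.

The first concerns the term $\wick{\Psi v^T\Psi}$, which has no pathwise bound uniform in $N$. Indeed, let $g_1,\dots,g_k$ be independent Ginibre matrices and let $N\to\infty$. For a fixed $Z$ with $|Z|=1$, the sum $\sum_ig_iZ^Tg_i$ has norm $O(\sqrt k)$. But for unit vectors $e,f$, the choice $Z^T=\sum_i(g_i^Tf)(g_ie)^T$ has norm about $1$ and makes the sum of size $k$. In \cite{CHP}, such insertions are controlled by passing to a stronger algebra norm. We keep the operator norm and use independence instead. This is in the spirit of the free Burkholder-Gundy inequality \cite{BS98} and of stochastic sewing and reconstruction \cite{Le,Kern}. Independence in time is not enough here, since the high frequencies of a damped wave retain memory for a time of order $\eps^2$, however high they are. What we use is that $v$ is adapted to \emph{backward light cones}. The noise inside a slightly earlier cone contributes only a logarithmically large variance to $\Psi$, uniformly in $\eps$ (Proposition~\ref{PROP:sto}).

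The second difficulty is the a priori bound. We obtain it from the positivity of the fundamental solution of an overdamped wave equation. This is the maximum principle for the telegraph equation, known for bounded forcing from Mawhin, Ortega and Robles-P\'erez \cite{MOR}. Applied to singular values (Proposition~\ref{PROP:ap}), it plays the role that the parabolic maximum principle has in \cite{GH,MoW}.

\begin{remark}
The coupling $\lambda$ and the mass parameter $\mu$ are arbitrary, but Theorems~\ref{THM:M} and~\ref{THM:V} require $\eps\le\eps_0$. We do not know whether the free wave equation stays bounded when, say, $\eps=1$ and $\lambda$ is large. The convergence statements hold on bounded time intervals, and we make no claim about Gibbs measures.
\end{remark}

\begin{remark}
Fix $\eps\in(0,\eps_0]$ and data satisfying \eqref{data}. Proposition~\ref{PROP:main} with $M=1$ gives $\sup_\cK|v_\eps|\le C_*$ outside an event of probability $CT(R+T/\eps)^2e^{-N}$. The matrix solution therefore stays bounded, with high probability, on space-time regions of diameter $e^{N/4}$.
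\end{remark}

\section{Function spaces and preliminary lemmas}

We write $a\les b$ if $a\le Cb$. Unless indicated, constants may depend on $\varrho,\kappa,\lambda,\mu,A$, but not on $N,q,\eps,\eta,L,T,M$. Points of space-time are denoted by $z=(t,x)$. We always assume $0\le\eps\le\frac14$.

\subsection{On the fundamental solution}

Let $\ell_\eps(z)=t-\eps|x|$. This function is superadditive. The retarded fundamental solution $G_\eps$ of $\cL_\eps$ vanishes outside $\{\ell_\eps>0\}$. Put
\[
\rho=\sqrt{t^2-\eps^2|x|^2},\qquad\beta=\frac{2}{1+\sqrt{1-4\eps^2}}\in[1,2],\qquad\nu=\frac1{2\eps^2}-\beta\ge\frac1{4\eps^2}.
\]
The classical formula for the two-dimensional Klein-Gordon kernel gives, on $\{\ell_\eps>0\}$,
\begin{equation}\label{G}
G_\eps=e^{-\frac t{2\eps^2}}\frac{\cosh(\nu\rho)}{2\pi\rho}=\frac{1+e^{-2\nu\rho}}{4\pi\rho}\exp\Big(-\frac{|x|^2}{2(t+\rho)}-\beta\rho\Big).
\end{equation}
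The last expression is continuous at $\eps=0$, where it is the heat kernel. In particular, $G_\eps\ge0$.

\begin{lemma}\label{LEM:G}
Let $\gamma=\frac1{12}$. There is $s\in(0,\frac13]$ such that the following hold for $|h|\le1$ and $0<r\le1$.

\smallskip\noindent
\textup{(i)} $\int G_\eps=1$, $\ \sup_t\|G_\eps(t)\|_{L^1_x}\le2$, and $\int_0^\infty|\widehat G_\eps(t,k)|^2dt=\frac1{2(1+|k|^2)}$.

\smallskip\noindent
\textup{(ii)} $G_\eps\les r^{-1}$ on $\{\ell_\eps\ge r\}$, $\ \int_{\{\ell_\eps\ge r\}}G_\eps^2\les\log\frac2r$, and $\int_{\{\ell_\eps<r\}}G_\eps\les r^{1/3}$.

\smallskip\noindent
\textup{(iii)} $\int e^{\gamma|z|}G_\eps\les1$ and $\int e^{\gamma|z|}|G_\eps(z+h)-G_{\eps'}(z)|\,dz\les(|h|+|\eps-\eps'|)^s$.
\end{lemma}

\begin{proof}
The case $\eps=0$ of (i) is clear. For $\eps>0$, the function $y=\widehat G_\eps(\cdot,k)$ solves $\eps^2y''+y'+(1+|k|^2)y=0$ with $y(0)=0$ and $\eps^2y'(0)=1$. Integrating this equation against $1$, $y'$ and $y$ gives the two identities. For $k=0$ we have $y\le(2\eps^2\nu)^{-1}\le2$.

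Write $\ell=\ell_\eps$. We have $\rho^2\ge\ell t$ and $\frac{|x|^2}{2(t+\rho)}=\frac{t-\rho}{2\eps^2}\ge\frac{|x|^2}{8t}+t-\rho$. Hence
\begin{equation}\label{env}
G_\eps\les(\ell t)^{-1/2}E,\qquad E=\exp\Big(-t-\frac{|x|^2}{8t}\Big)\le e^{-|z|/2}.
\end{equation}
Where $\eps|x|\le t/2$ we have $\ell\ge t/2$. On the rest of the cone, $E\le e^{-t/(32\eps^2)}$ and $dx\les t\eps^{-2}d\ell$. Thus, for $a\in\{\frac34,1\}$,
\[
\int_{\{\ell\ge r\}}(\ell t)^{-a}E\les\int_r^\infty t^{1-2a}e^{-t}dt+\int_r^\infty\eps^{-2}e^{-\frac t{32\eps^2}}\,t^{1-a}\int_r^t\ell^{-a}d\ell\,dt ,
\]
where the last term is absent if $\eps=0$. The right-hand side is $O(\log\frac2r)$ for $a=1$, and it is bounded uniformly in $r$ for $a=\frac34$. This proves the first two claims of (ii), and also $\int e^{|z|/4}G_\eps^{3/2}\les1$. By H\"older's inequality,
\[
\int_Ue^{\gamma|z|}G_\eps\les\Big(\int_Ue^{-|z|/4}\Big)^{1/3}
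\]
for any set $U$. The first bound of (iii) follows. So does
\begin{equation}\label{layer}
\int_{\{\ell<\delta(1+|x|)\}}e^{\gamma|z|}G_\eps\les\delta^{1/3},\qquad\delta>0,
\end{equation}
which completes (ii).

Finally, differentiate the last expression in \eqref{G}. Since $|\partial_\eps\nu|\les\nu^{3/2}$ and $\nu^ae^{-2\nu\rho}\les_a\rho^{-a}$, we get $|\nabla_{t,x,\eps}G_\eps|\les\delta^{-C}e^{-|z|/4}$ on $\{\ell\ge\delta/2\}$, for $0<\delta\le1$. Let $d=|h|+|\eps-\eps'|$, which we may assume small, and let $8d\le\delta\le1$. On $\{\ell\ge\delta(1+|x|)\}$ we use the mean value theorem. On the complement we apply \eqref{layer}, with $C\delta$ in place of $\delta$, to each kernel. The integral in (iii) is then $O(d\delta^{-C}+\delta^{1/3})$. Choose for $\delta$ a small power of $d$.
\end{proof}

\subsection{H\"older spaces and Schauder estimates}\label{SUB:sch}

Fix $0<\kappa\le s/12$ and $\alpha=2\kappa$. Let $\omega$ be either $1$ or $e^{-\gamma|x|}$; we omit it from the notation when $\omega=1$. For a matrix-valued function $w$, put
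\[
\|w\|_{t,\omega}=\sup\omega(x)|w(z)|+\sup_{|z-z'|\le1}\omega(x)\frac{|w(z)-w(z')|}{|z-z'|^\alpha},
\]
the suprema being over $[0,t]\times\R^2$. Such functions are extended to negative times by their value at time $0$.

A \emph{cube} $Q$ is a dyadic cube in $\R^{1+2}$ of side $r=r_Q\le1$. Its lower corner is $(t_Q,x_Q)$, and its parent is $\widehat Q$. We describe a distribution $f$ by its averages $\av f_Q$. These are subject only to the rule that $\av f_Q$ is the mean of the averages over the eight children of $Q$. Set
\[
[f]_{t,\omega}=\sup_{Q\subset[0,t]\times\R^2}\omega(x_Q)\,r^\kappa|\av f_Q|,\qquad\|f\|_{C^{-\kappa}(\cK)}=\sup_{Q\subset\cK}r^\kappa|\av f_Q| .
\]
This is the Haar description of the H\"older-Besov space of regularity $-\kappa$.

Let $I\subset[0,t]$ be an interval. The set $Q\cap(I\times\R^2)$ splits into maximal cubes. Their sides $r'$ are at most $\min(r,|I|)$, and there are $O((r/r')^2)$ of each side. Summing over them defines $\ind_If$ on all cubes, with
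\begin{equation}\label{slab}
\omega(x_Q)\,|\av{\ind_If}_Q|\les\min\big(r^{-\kappa},\,|I|^\kappa r^{-2\kappa}\big)[f]_{t,\omega}.
\end{equation}
On $[0,t]\times\R^2$, the notation $G_\eps*f$ stands for $G_\eps*(\ind_{[0,t]}f)$.

For $B\ge1$ with $\eps\sqrt B\le\frac14$, the fundamental solution of $\cL_\eps+B-1$ is
\[
G^B_\eps(t,x)=B\,G_{\eps\sqrt B}(Bt,\sqrt Bx).
\]
It is nonnegative and has integral $1/B$.

\begin{lemma}\label{LEM:sch}
For $t>0$, $I\subset[0,t]$ and $B$ as above,
\begin{gather*}
\|G_\eps*f\|_{t,\omega}\les[f]_{t,\omega},\qquad\|G_\eps*(\ind_If)\|_{t,\omega}\les|I|^\kappa[f]_{t,\omega},\\
\|(G_\eps-G_{\eps'})*f\|_{t,\omega}\les|\eps-\eps'|^{s/2}[f]_{t,\omega},\\
\|G^B_\eps*f\|_{L^\infty}\les B^{\kappa-1}[f]_t,\qquad\|G^B_\eps*f\|_t\les B^{\kappa+\alpha-1}[f]_t,\qquad\|G_\eps^B*f\|_t\les B^{\alpha-1}\|f\|_{L^\infty}.
\end{gather*}
The value of each convolution at time $t'$ depends only on $\ind_{[0,t']}f$.
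\end{lemma}

\begin{proof}
Let $f_n$ be the step function formed by the averages of $f$ over cubes of side $2^{-n}$. Define $\av{f,\varphi}=\lim\int f_n\varphi$. The difference $f_{n+1}-f_n$ has mean zero on each cube of side $2^{-n}$. Therefore, if $\omega(x_Q)|\av f_Q|\le r^{-\kappa'}$ for all $Q$,
\begin{equation}\label{pair}
|\av{f,\varphi}|\les\|\omega^{-1}\varphi\|_{L^1}+\sum_{n\ge0}2^{n\kappa'}\sup_{|h|\le2^{1-n}}\|\omega^{-1}(\varphi(\cdot+h)-\varphi)\|_{L^1}.
\end{equation}
We use this with \eqref{slab} and $\kappa'\in\{\kappa,2\kappa\}$.

For $\varphi=G_\eps(z-\cdot)-G_\eps(z'-\cdot)$, Lemma~\ref{LEM:G}~(iii) bounds the $n$th supremum by $C\omega(x)^{-1}\min(|z-z'|,2^{-n})^s$. For $G_\eps-G_{\eps'}$, we may add $|\eps-\eps'|$ to the minimum. For $G^B_\eps$, the bound becomes $CB^{-1}\min(1,B|z-z'|,B2^{-n})^s$. The same bounds without $|z-z'|$ hold for a single translate of the kernel. Since $\alpha+2\kappa<s/2$, summation gives the first five estimates. The sixth follows directly from the $L^1$ modulus of continuity of $G^B_\eps$.

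For the last claim, the part of $f$ after time $t'$ enters $\int f_n\varphi$ only through a layer of thickness $2^{-n}$. Its contribution is $O(2^{n(\kappa-s)})$.
\end{proof}

\subsection{On the stochastic convolution}

For $\bp=(\eps,\eta)$, let $H_\bp=\sqrt2\,G_\eps*\varrho_\eta$. Then $\Psi_\bp=H_\bp*\xi$, with $\xi$ extended by zero to negative times. The kernel $H_\bp$ is nonnegative and supported in $\{\ell_\eps\ge0\}$. In this subsection $\bp'=(\eps',\eta')$ is a second parameter with $\eps'\le\eps$, and
\[
d=|\eps-\eps'|+\eta+\eta'.
\]
For a kernel $H$, put $C_H(x)=\iint|H(t,y)H(t,y+x)|\,dy\,dt$ and
\[
\tn H_r=\|H\|_{L^2(\{\ell_\eps\ge r\})}+\Big(r^{-4}\iint_{[0,r]^2\times[0,r]^2}C_H(x-x')^3\,dx\,dx'\Big)^{1/6}.
\]

\begin{lemma}\label{LEM:H}
There is $\vartheta\in(0,s/2]$ such that, for $0<r\le1$,
\[
\tn{H_\bp}_r+\tn{H_{\bp'}}_r\les r^{-\kappa/6},\qquad\tn{H_\bp-H_{\bp'}}_r\les d^\vartheta r^{-\kappa/6}.
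\]
\end{lemma}

\begin{proof}
Let $H=H_\bp+H_{\bp'}$ and $J=H_\bp-H_{\bp'}$. Then $|J|\le H$, and $\|J\|_{L^1}\les d^s$ by Lemma~\ref{LEM:G}~(iii).

Lemma~\ref{LEM:G}~(i) gives $0\le\widehat C_H(k)\les(1+|k|^2)^{-1}$. By the Hausdorff-Young inequality, $\|C_H\|_{L^p}\les_p1$ for $2\le p<\infty$. Also $C_J\le C_H$ and $\|C_J\|_{L^1}=\int\|J(t)\|^2_{L^1}dt\les d^s$. By interpolation, $\|C_J\|_{L^p}$ is bounded by a constant times a positive power of $d$. The second term of $\tn\cdot_r$ is at most $(r^{-2/p}\|C_\bullet\|_{L^p})^{1/2}$ for $p\ge3$. Taking $p=6/\kappa$ settles that term.

For the first term, we claim that $H_\bp\les r^{-3}$ on $\{\ell_\eps\ge r\}$, and that the integral of $H_\bp^2$ over this set is $O(\log\frac2r)$. If $\eta\le r/4$, this follows from Lemma~\ref{LEM:G}~(ii), because mollification shifts $\ell_\eps$ by at most $2\eta$. If $\eta>r/4$, then $H_\bp\les\eta^{-3}$, and
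\[
\|H_\bp\|_{L^2}\les\|G_\eps\|_{L^2(\{\ell_\eps\ge\eta^5\})}+\|G_\eps\|_{L^1(\{\ell_\eps<\eta^5\})}\,\eta^{-3/2}\les\big(\log\tfrac2r\big)^{1/2}.
\]
The same bounds hold for $H_{\bp'}$, since $\ell_{\eps'}\ge\ell_\eps$. Hence $\int_{\{\ell_\eps\ge r\}}J^2\les\min(\log\frac2r,\,r^{-3}d^s)$. A weighted geometric mean of the two bounds finishes the proof.
\end{proof}

Wick products of matrices are defined entrywise as multiple Wiener integrals. For a random matrix $Y$, write $\|Y\|_p=(\E|Y|^p)^{1/p}$. Let $c_p=(1+p/N)^{1/2}$. All matrices below have at most $N$ rows and columns.

\begin{lemma}\label{LEM:gauss}
Let $p\ge2$.

\smallskip\noindent
\textup{(i)} Let $W$ be $\xi$ or $\xi^T$, restricted to a measurable set, and let $B(y)$ be matrices independent of $W$. Then $\|\int W(dy)B(y)\|_p\les c_p(\int\|B(y)\|_p^2\,dy)^{1/2}$.

\smallskip\noindent
\textup{(ii)} Let $Z$ be deterministic with $|Z|\le1$. Consider one of the words $\xi$, $\xi\xi^T$, $\xi^T\xi$, $\xi Z^T\xi$, $\xi\xi^T\xi$, and let $m$ be its degree. Its Wick-ordered integral $Y$ against a scalar kernel $k(y_1,\dots,y_m)$ satisfies $\|Y\|_p\les c_p^m\|k\|_{L^2}$.
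\end{lemma}

\begin{proof}
(i) Given $B$, the rows of the integral are independent centered Gaussian vectors with covariance $\Sigma/N$, where $\Sigma=\int B^TB\,dy$. So the integral has the law of $g\Sigma^{1/2}$, where $g$ is a submatrix of a Ginibre matrix. The standard bound $\|g\|_p\les c_p$, the inequality $|\Sigma|\le\int|B|^2dy$ and Minkowski's inequality give the claim.

(ii) Write $\xi=m^{-1/2}(\xi_1+\dots+\xi_m)$ with independent copies $\xi_i$. Let $Y'$ be the integral in which the $i$th factor of the word is replaced by $\xi_i$. Then $Y=m^{m/2}\E[Y'\mid\xi]$, so $\|Y\|_p\les\|Y'\|_p$. Now apply (i) $m$ times, starting from the left.
\end{proof}

Let $X^\bp_Q$ stand for any of the four averages
\[
\av\Psi_Q,\quad\av{\wick{\Psi\Psi^T}}_Q,\quad\av{\wick{\Psi^T\Psi}}_Q,\quad\av{\wick{\Psi\Psi^T\Psi}}_Q,
\]
and let $S^\bp_Q[Z]=\av{\wick{\Psi Z^T\Psi}}_Q$. The map $S_Q^\bp$ is a random linear map, so it may be evaluated at random $Z$. To each cube we attach the earlier point
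\[
z_Q=(t_Q-2r_Q,\,x_Q).
\]
For a field $w$, let $\mathcal Z_Q(w)$ consist of the matrix $w(z_Q)$ and, if $r_Q<1$, the matrix $w(z_Q)-w(z_{\widehat Q})$.

We call $w$ \emph{$\eps$-adapted} if each $w(z)$ is measurable with respect to the noise in the backward cone $\{y:\ell_\eps(z-y)\ge0\}$. Such a field is also $\eps'$-adapted for $\eps'\le\eps$. No regularity of $w$ is required in the next statement, which is our main stochastic estimate.

\begin{proposition}\label{PROP:sto}
Let $w$ be $\eps$-adapted, $T,L\in\N$ and $M\ge1$. Put $K=C_0M^{3/2}$, with $C_0$ large, and $\delta=d^\vartheta$. Outside an event of probability at most $CTL^2e^{-NM}$, for all $Q\subset[0,T]\times\Lambda_L$ and $Z\in\mathcal Z_Q(w)$,
\begin{align}
|X^\bp_Q|&\le Kr^{-\kappa},&|S^\bp_Q[Z]|&\le Kr^{-\kappa}|Z|,\label{S1}\\
|X_Q^\bp-X_Q^{\bp'}|&\le K\delta r^{-\kappa},&|S_Q^\bp[Z]-S_Q^{\bp'}[Z]|&\le K\delta r^{-\kappa}|Z|.\label{S2}
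\end{align}
\end{proposition}

\begin{proof}
By multilinearity, each quantity is a sum of at most three Wick-ordered integrals. Their kernels have the form
\[
k(y_1,\dots,y_m)=\av{H_1(\cdot-y_1)\cdots H_m(\cdot-y_m)}_Q,\qquad m\le3 .
\]
Each $H_i$ is $H_\bp$ or $H_{\bp'}$, except that in \eqref{S2} exactly one of them is $H_\bp-H_{\bp'}$. Minkowski's inequality in time and H\"older's inequality in space give
\begin{equation}\label{k}
\big\|\av{|H_1|(\cdot-y_1)\cdots|H_m|(\cdot-y_m)}_Q\big\|_{L^2}\le\prod_{i\le m}\tn{H_i}_r .
\end{equation}
We claim that each such integral $Y$, with $Z$ normalized by $|Z|\le1$, satisfies
\begin{equation}\label{mom}
\|Y\|_p\les c_p^m\prod_{i\le m}\tn{H_i}_r .
\end{equation}
For $X_Q$, this is Lemma~\ref{LEM:gauss}~(ii).

For $S_Q$, let
\[
\cD=\{y:\ell_\eps(z-y)\ge r\text{ for all }z\in Q\},
\]
and let $\mathcal G$ be generated by the noise in $\cD$. For $z\in Q$, both $\ell_\eps(z-z_Q)$ and $\ell_\eps(z-z_{\widehat Q})$ are at least $r$. By superadditivity, $\cD$ contains the backward cones of $z_Q$ and $z_{\widehat Q}$. Hence $Z$ is $\mathcal G$-measurable. For $z\in Q$, put $O_i(z)=\int_\cD H_i(z-y)\xi(dy)$. Lemma~\ref{LEM:gauss}~(i) gives $\|O_i(z)\|_p\les c_p\tn{H_i}_r$. We split the double integral into four blocks.

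On $\cD^c\times\cD^c$, we condition on $\mathcal G$ and apply Lemma~\ref{LEM:gauss}~(ii) and \eqref{k}.

The block $\cD^c\times\cD$ equals $\int_{\cD^c}\xi(dy)B(y)$, where
\[
B(y)=\av{H_1(\cdot-y)\,Z^TO_2}_Q
\]
is $\mathcal G$-measurable. We have $\|B(y)\|_p\les c_p\tn{H_2}_r\av{|H_1|(\cdot-y)}_Q$. So Lemma~\ref{LEM:gauss}~(i) and \eqref{k} apply. The block $\cD\times\cD^c$ is treated in the same way after transposition.

The block $\cD\times\cD$ is the average over $z\in Q$ of
\[
O_1(z)Z^TO_2(z)-\frac ZN\int_\cD H_1(z-y)H_2(z-y)\,dy .
\]
It is bounded by H\"older's inequality. This proves \eqref{mom}.

By Lemma~\ref{LEM:H}, $\|Y\|_p\les(1+p/N)^{3/2}r^{-\kappa/2}$, with an extra factor $\delta$ in the case of \eqref{S2}. Apply Markov's inequality with $p=2NMr^{-\kappa/3}$. For a given cube, the bounds \eqref{S1} and \eqref{S2} then fail with probability at most $Ce^{-p}$. There are $4TL^2r^{-3}$ cubes of side $r$, and $p\ge NM+r^{-\kappa/3}$. Summing over dyadic $r$ completes the proof.
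\end{proof}

\section{Well-posedness and uniform bounds}

\subsection{Stability and local well-posedness}\label{SUB:lwp}

For a constant matrix $Z$, the average $\cN_Q(Z)=\av{\cN(Z)}_Q$ is a polynomial of degree two in $Z$. Its coefficients are $X_Q$ and $S_Q$. For a H\"older function $w$, define
\begin{equation}\label{rec}
\av{\cN(w)}_Q=\lim_{n\to\infty}\ \operatorname*{mean}_{Q'\subset Q,\ r_{Q'}=2^{-n}}\cN_{Q'}\big(w(z_{Q'})\big).
\end{equation}
These are Riemann sums. They give the pointwise product when $\eta>0$ and the entrywise Young product when $\eta=0$.

\begin{lemma}\label{LEM:N}
Let $K\ge1$. All hypotheses below refer to cubes in $[0,t]\times\Lambda_{\max(L,L')}$.

\smallskip\noindent
\textup{(i)} If \eqref{S1} holds for $(\bp,w)$, then the limit \eqref{rec} exists and
\[
[\ind_{\Lambda_L}\cN^\bp(w)]_t\les K(1+\|w\|_{L^\infty})(1+\|w\|_t).
\]

\noindent
\textup{(ii)} Suppose that \eqref{S1} holds for $(\bp,w)$, $(\bp',w')$ and $(\bp',w-w')$, and that \eqref{S2} holds for $w$ with some $\delta\ge0$. Then
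\[
[\ind_{\Lambda_L}\cN^\bp(w)-\ind_{\Lambda_{L'}}\cN^{\bp'}(w')]_{t,\omega}\les K(1+\|w\|_t+\|w'\|_t)^2\big(\delta+e_{L,L'}+\|w-w'\|_{t,\omega}\big).
\]
Here $e_{L,L'}=e^{-\gamma\min(L,L')}$ and $\omega=e^{-\gamma|x|}$. If $L=L'$, we may also take $e_{L,L'}=0$ and $\omega=1$.
\end{lemma}

\begin{proof}
The difference between levels $n$ and $n-1$ in \eqref{rec} is the mean of
\begin{equation}\label{inc}
\cN_{Q'}(w(z_{Q'}))-\cN_{Q'}(w(z_{\widehat{Q'}})).
\end{equation}
In this expression, $S_{Q'}$ acts on an element of $\mathcal Z_{Q'}(w)$. Every other term is a product of $X_{Q'}$, an increment of $w$, and at most one value of $w$. So \eqref{inc} is $O(K2^{-n(\alpha-\kappa)}(1+\|w\|_{L^\infty})\|w\|_t)$, which is summable since $\alpha>\kappa$. The initial term $\cN_Q(w(z_Q))$ is $O(Kr^{-\kappa}(1+\|w\|_{L^\infty})^2)$. This proves (i).

For (ii), use (i) on the cubes that lie in only one of the two boxes. On the other cubes, write the difference as
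\[
(\cN^\bp-\cN^{\bp'})(w)+\big(\cN^{\bp'}(w)-\cN^{\bp'}(w')\big).
\]
The first part is bounded as in (i), with $K\delta$ in place of $K$. In the second part, $S^{\bp'}$ acts only on $w-w'$, by linearity. Each remaining term of the difference of the expressions \eqref{inc} contains $X_{Q'}$, one factor coming from $w-w'$, at most one other factor, and an increment. The same summation applies.
\end{proof}

Let $a_\eps=\phi_0+\eps^2(1-e^{-t/\eps^2})\phi_1$, with $a_0=\phi_0$. This function has the prescribed Cauchy data and satisfies $\cL_\eps a_\eps=(1-\Delta)a_\eps$. We understand \eqref{veq} as
\begin{equation}\label{mild}
v=a_\eps+G_\eps*F,\qquad F=(\Delta-1)a_\eps+\mu v-\lambda vv^Tv+\ind_{\Lambda_L}\cN(v).
\end{equation}
By \eqref{data}, $\|a_\eps\|_t+\|\Delta a_\eps\|_{L^\infty}\les1$. The same norms of $a_\eps-a_{\eps'}$ are $O(|\eps-\eps'|^{1/2})$.

\begin{lemma}\label{LEM:stab}
Let $v$ and $v'$ solve \eqref{mild} on $[0,T]$ with the same data and with parameters $(\bp,L)$ and $(\bp',L')$. Assume the hypotheses of Lemma~\ref{LEM:N}~\textup{(ii)} for $w=v$ and $w'=v'$. Let $K_1\ge K+\|v\|_T+\|v'\|_T$. Then
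\[
\|v-v'\|_{T,\omega}\le\exp\big(C(1+T)K_1^C\big)\,\delta_1,\qquad\delta_1=\delta+|\eps-\eps'|^{s/2}+e_{L,L'} .
\]
\end{lemma}

\begin{proof}
Put $h(t)=\|v-v'\|_{t,\omega}$, so that $h(0)=0$. By Lemma~\ref{LEM:N}, $[F]_T\les K_1^3$ and $[F-F']_{t,\omega}\les K_1^3(\delta_1+h(t))$. We have
\[
v-v'=a_\eps-a_{\eps'}+(G_\eps-G_{\eps'})*F+G_{\eps'}*(F-F').
\]
Split $F-F'$ at time $t$ and apply Lemma~\ref{LEM:sch}. For $0<b\le1$,
\[
h(t+b)\les K_1^3\big(\delta_1+h(t)\big)+b^\kappa K_1^3\,h(t+b).
\]
Choose $b=(CK_1^3)^{-1/\kappa}$ to absorb the last term, and iterate.
\end{proof}

\begin{lemma}\label{LEM:lwp}
Almost surely, \eqref{mild} has a unique maximal solution $v$ with $\|v\|_t<\infty$ for $t<T_*$. If $T_*<\infty$, then $\|v\|_t\to\infty$ as $t\to T_*$. There is an $\eps$-adapted field $\bar v$, defined on all of space-time, which equals $v$ before time $T_*$. If $\eps>0$, then $\bar v|_\cK$ is the same for all $L\ge R+T/\eps$.
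\end{lemma}

\begin{proof}
Here $N$ is fixed, and constants may depend on it. Apply Proposition~\ref{PROP:sto} to the finitely many constant fields given by the matrix units. Almost surely, on each bounded region, \eqref{S1} then holds for \emph{all} $Z$ with a finite constant $K$. By the Borel-Cantelli lemma, the same is true of \eqref{S2} for the parameters $(\eps,0)$ and $(\eps,2^{-k})$, simultaneously for all $k$, with $\delta=2^{-k\vartheta/2}$.

Lemma~\ref{LEM:N} and the factor $|I|^\kappa$ in Lemma~\ref{LEM:sch} show that a solution on $[0,t]$ extends uniquely by contraction. The length of the extension depends only on $K$ and $\|v\|_t$. This proves the first two claims. Lemma~\ref{LEM:sch} also holds with a slightly larger $\alpha$, so $\|v\|_t$ is continuous in $t$. Lemma~\ref{LEM:stab} and a continuity argument then give
\begin{equation}\label{etaconv}
\|v_{\eps,2^{-k},L}-v_{\eps,0,L}\|_t\to0\qquad\text{for every }t<T_*,
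\end{equation}
where $T_*$ is the lifespan of $v_{\eps,0,L}$.

If $\eta>0$, then $F$ is a pointwise function of $v$ and of the continuous adapted field $\Psi$. Compose it with the radial retraction of $v$ onto $\{|v|\le n\}$. The resulting Volterra equation is globally Lipschitz. Its Picard iterates converge. Their values at $z$ involve only the noise and the cutoff in the backward cone of $z$. Let $\bar v(z)$ be the limit of these solutions as $n\to\infty$ where it exists, and $0$ elsewhere. For $\eta=0$, take a further pointwise limit along $\eta=2^{-k}$ with the same convention, and use \eqref{etaconv}.
\end{proof}

\subsection{Uniform a priori bound}

\begin{proposition}\label{PROP:ap}
There are constants $C_1,c_1>0$ with the following property. Suppose that \eqref{S1} holds for $(\bp,\bar v)$ on $[0,T]\times\Lambda_L$ with $K\ge1$, and that $\eps\le c_1K^{-2}$. Then $T_*>T$, and
\[
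\sup_{[0,T]\times\R^2}|v|\le R_0:=C_1K^2,\qquad\|v\|_T\les R_0^2 .
\]
\end{proposition}

\begin{proof}
Implicit constants in this proof do not depend on $C_1$. Let $b=3\lambda R_0^2$ and $B=1+b$. Given $C_1$, we choose $c_1$ so small that $\eps\sqrt B\le\frac14$. Let $t\le T$ with $t<T_*$, and suppose that $|v|\le R_0$ on $[0,t]\times\R^2$. The resolvent identity $G_\eps=G^B_\eps+b\,G_\eps^B*G_\eps$ turns \eqref{mild} into
\begin{equation}\label{shift}
v=a_\eps+G^B_\eps*(\Delta-B)a_\eps+G^B_\eps*(bv-\lambda vv^Tv)+G^B_\eps*f,
\end{equation}
where $f=\mu v+\ind_{\Lambda_L}\cN(v)$.

Put $h=1+\|v\|_t$. For cubes in $[0,t]\times\R^2$, the points $z_Q$ lie before time $t$, where $\bar v=v$. So Lemma~\ref{LEM:N}~(i) gives $[f]_t\les KR_0h$. Recall that $B\sim R_0^2$ and $2\alpha+2\kappa\le\frac12$. By \eqref{shift} and Lemma~\ref{LEM:sch},
\[
h\les R_0^{1+2\alpha}+KR_0^{-1+2\alpha+2\kappa}h\le R_0^{1+2\alpha}+C_1^{-1/2}h .
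\]
For large $C_1$ we obtain $h\les R_0^{1+2\alpha}$. Consequently,
\[
\|G^B_\eps*f\|_{L^\infty}\les KR_0^{2\alpha+2\kappa}\le C_1^{-1/2}R_0 .
\]

The function $y\mapsto by-\lambda y^3$ is nonnegative and increasing on $[0,R_0]$. By the singular value decomposition of $v$,
\[
|bv-\lambda vv^Tv|\le bR_0-\lambda R_0^3=\tfrac23\,bR_0 .
\]
The kernel $G^B_\eps$ is nonnegative and has integral $1/B$. Therefore \eqref{shift} yields
\[
\sup_{[0,t]\times\R^2}|v|\le C+\tfrac23R_0+CC_1^{-1/2}R_0\le\tfrac56R_0
\]
for large $C_1$. This improves the assumed bound, which holds strictly at time $0$. The claim follows by continuity and the blowup alternative.
\end{proof}

The next statement is all that the remaining sections need from the analysis so far.

\begin{proposition}\label{PROP:main}
There are $c,C>0$ with the following property. Let $M\ge1$, $T,L,L'\in\N$, $\eta,\eta'\in[0,1]$ and $\eps,\eps'\le cM^{-3}$. Outside an event of probability at most $CT(L+L')^2e^{-NM}$, the solutions $v=v_{\eps,\eta,L}$ and $v'=v_{\eps',\eta',L'}$ exist on $[0,T]$ and satisfy $\|v\|_T+\|v'\|_T\le CM^6$ and
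\[
\sup_{[0,T]\times\R^2}e^{-\gamma|x|}|v-v'|\le\exp(CTM^C)\Big((|\eps-\eps'|+\eta+\eta')^\vartheta+e^{-\gamma\min(L,L')}\Big).
\]
\end{proposition}

\begin{proof}
We may assume $\eps'\le\eps$. Then $\bar v$ is $\eps$-adapted, while $\bar v'$ and $\bar v-\bar v'$ are $\eps'$-adapted. We apply Proposition~\ref{PROP:sto} three times on the larger box: to $\bar v$ with the pair $(\bp,\bp')$, and to $\bar v'$ and $\bar v-\bar v'$ with the pair $(\bp',\bp')$. Outside the three exceptional events, Proposition~\ref{PROP:ap} applies to both solutions with $K=C_0M^{3/2}$. Lemma~\ref{LEM:stab} then gives the difference estimate.
\end{proof}

\section{Convergence as $\eps\to0$}

In this section we remove the volume cutoff and prove Theorem~\ref{THM:SK}. At finite $N$, the stochastic terms are unbounded in space. They grow only logarithmically, however, while the influence of a distant region is exponentially small.

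\begin{lemma}\label{LEM:vol}
Let $M\ge1$, and let $L$ be a power of $2$. If $\eps>0$, let $L_*$ be the least power of $2$ with $L_*\ge\max(L,R+T/\eps)$, and assume
\begin{equation}\label{cond}
\eps\,(M+3N^{-1}\log L_*)^3\le c .
\end{equation}
If $\eps=0$, no assumption is needed. Outside an event of probability at most $CTe^{-NM}$, the solution $v_\eps$ exists on $\cK$ and
\[
\sup_\cK|v_\eps-v_{\eps,0,L}|\le C(M,T,R)\,e^{-\gamma L/2}.
\]
\end{lemma}

\begin{proof}
Put $L_*=\infty$ if $\eps=0$. For $L_j=2^jL\le L_*$, apply Proposition~\ref{PROP:main} with the cutoffs $L_j$ and $\min(2L_j,L_*)$, and with $M_j=M+3N^{-1}\log L_j$. This is allowed by \eqref{cond}. The exceptional probabilities add up to at most $CTe^{-NM}\sum_jL_j^{-1}$. On $\cK$, the differences add up to at most
\[
e^{2\gamma R}\sum_j\exp\big(CT(M+3\log L_j)^C-\gamma L_j\big)\le C(M,T,R)\,e^{-\gamma L/2}.
\]
If $\eps>0$, the last solution in the chain is $v_\eps$ on $\cK$. If $\eps=0$, then $M$ is arbitrary. Hence the solutions $v_{0,0,2^j}$ are almost surely global and locally uniformly Cauchy, and the bound holds for their limit $v_0$.
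\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:SK}]
It is enough to bound the exceptional probability by $C(T,R)e^{-NM}$, since we may enlarge $M$. Let $L$ be a power of $2$ with
\[
2\gamma^{-1}\log\tfrac1\eps\le L\le4\gamma^{-1}\log\tfrac1\eps .
\]
If $\eps$ is small in terms of $M,T,R$, then \eqref{cond} holds for every $N$. By Lemma~\ref{LEM:vol}, $v_\eps-v_{\eps,0,L}$ and $v_0-v_{0,0,L}$ are both at most $C(M,T,R)\eps$ on $\cK$.

Next, apply Proposition~\ref{PROP:main} with $\eps'=\eta=\eta'=0$ and $L'=L$, and with $M+2\log L$ in place of $M$. For small $\eps$ its hypothesis holds. Outside an event of probability $CTe^{-NM}$,
\[
\sup_\cK|v_{\eps,0,L}-v_{0,0,L}|\le e^{2\gamma R}\exp\big(CT(M+2\log L)^C\big)\,(\eps^\vartheta+\eps^2).
\]
Since $\log L=O(\log\log\frac1\eps)$, the prefactor grows more slowly than any power of $1/\eps$. Finally, \eqref{S2} gives $\|\Psi_\eps-\Psi_0\|_{C^{-\kappa}(\cK)}\le C_0M^{3/2}\eps^\vartheta$ outside an event of probability $CTR^2e^{-NM}$. The theorem follows with $\theta=\vartheta/2$.
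\end{proof}

\section{Convergence as $N\to\infty$}

We prove Theorems~\ref{THM:M} and~\ref{THM:V} together. The idea is to approximate the solution, uniformly in $N$, by polynomials in finitely many Gaussian matrices.

\subsection{Polynomial approximation}

Write $\{a,b,c\}=ab^Tc$ for $N\times q$ matrices. On $\bA$, put $\{a,b,c\}=ab^*c$ in case (M) and $\{a,b,c\}=a\,\E[bc]$ in case (V). In all cases, the norm of this product is at most the product of the norms. The regularized limiting equation is \eqref{mild} written with this product, and with $\frac{N+q+1}N$ in \eqref{wick} replaced by its limit. That limit is $2$ in case (M) and $1$ in case (V).

A \emph{ternary polynomial} is a real linear combination of iterated products $\{\cdot,\cdot,\cdot\}$ of its variables, linear terms included. A \emph{basic tuple} $Y^N$ is a finite list consisting of data matrices $D^N_k$ and integrals $\int h\,d\xi$, with real $h\in L^2$ independent of $N$. Let $Y^\infty$ be the corresponding list in $\bA$. For every ternary polynomial $P$,
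\begin{equation}\label{P}
|P(Y^N)|\longrightarrow\|P(Y^\infty)\|\qquad\text{in probability.}
\end{equation}
In case (M), this follows from (H) after orthonormalizing the functions $h$. In case (V), we have
\begin{equation}\label{gram}
P(Y^N)=\sum_ip_i(\Gamma^N)\,Y_i^N,
\end{equation}
where the $p_i$ are polynomials in the Gram matrix $\Gamma^N$ of the vectors $Y_i^N$. The same formula holds in $\bA$, and $\Gamma^N\to\Gamma^\infty$ by the law of large numbers.

We say that an event is \emph{likely} if its probability tends to $1$ as $N\to\infty$. By \eqref{P}, the bound \eqref{data} is likely for a constant $A$ determined by the limiting data. Conditioning on the data, we may therefore use all previous results with this $A$ and with $M=1$. Choose $\eps_0$ so that
\begin{equation}\label{e0}
\eps\,\big(2+3\log\tfrac1\eps\big)^3\le c\qquad\text{for all }0<\eps\le\eps_0 .
\end{equation}
Let $C_*$ be the bound on $\|v\|_T$ in Proposition~\ref{PROP:main} for $M=1$. It does not depend on $T$.

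\begin{lemma}\label{LEM:poly}
Fix $\eps\in[0,\eps_0]$, $\eta>0$ and $T,L\in\N$. The regularized limiting equation has a unique bounded solution $v^\infty_{\eps,\eta,L}$ on $[0,T]\times\R^2$, and its norm is at most $C_*$.

For every $\zeta>0$, there are a basic tuple $Y$ and ternary polynomials $P_z$ such that
\[
\sup_{z\in[0,T]\times\R^2}\|v^\infty_{\eps,\eta,L}(z)-P_z(Y^\infty)\|\le\zeta,
\]
and such that the event $\sup_z|v^N_{\eps,\eta,L}(z)-P_z(Y^N)|\le\zeta$ is likely. The $P_z$ have bounded degree, and their coefficients are bounded continuous functions of $z$ that do not depend on $N$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\eta,T,L$. Let $v=v^N_{\eps,\eta,L}$. By Proposition~\ref{PROP:main}, it is likely that $\|v\|_T\le C_*$. Also $\Psi_{\eps,\eta}=\varrho_\eta*\Psi_{\eps,0}$. So \eqref{S1} and \eqref{pair} show that it is likely that $\Psi_{\eps,\eta}$ is bounded and Lipschitz on $[0,T]\times\Lambda_L$, with constants independent of $N$. We work on these events.

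Let $\delta=1/n$. Define $v^\delta$ by \eqref{mild}, with three changes in $F$:
\begin{itemize}
\item $v(t,x)$ is replaced by $v^\delta(t-\delta,x)$, where $v^\delta=\phi_0$ at negative times;
\item $\Psi_{\eps,\eta}$ is frozen on each cell of a grid of mesh $\delta$ in $[0,T]\times\Lambda_L$;
\item $\frac{N+q+1}N$ is replaced by its limit.
\end{itemize}
This scheme is explicit. After $T/\delta$ steps we find $v^\delta(z)=P^\delta_z(Y^N)$. Here $Y^N$ consists of $D^N$ and the grid values of $\Psi_{\eps,\eta}$, and $P_z^\delta$ has the stated properties.

Let $e(t)=\sup_{[0,t]\times\R^2}|v-v^\delta|$. As long as $e(t)\le1$, Lemma~\ref{LEM:G}~(i) gives
\[
e(t)\le C\int_0^t\big(e(t')+\delta^\alpha+N^{-1}\big)\,dt' .
\]
By Gronwall's inequality, it is likely that $e(T)\le C\delta^\alpha$, provided $\delta$ is small. Now \eqref{P} yields, for every $z$,
\[
\|P^\delta_z(Y^\infty)\|\le C_*+C\delta^\alpha,\qquad\|P^\delta_z(Y^\infty)-P_z^{\delta'}(Y^\infty)\|\le C(\delta^\alpha+\delta'^\alpha).
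\]
Thus $P^\delta_z(Y^\infty)$ converges uniformly in $z$ as $\delta\to0$. These functions solve the same scheme in $\bA$, where $\Psi_{\eps,\eta}$ is norm continuous. Hence the limit solves the regularized limiting equation. Uniqueness follows from Gronwall's inequality.
\end{proof}

\subsection{Proof of the convergence}

\begin{proof}[Proof of Theorems~\ref{THM:M} and~\ref{THM:V}]
By Lemma~\ref{LEM:poly}, the functions $v^\infty_{\eps,\eta,L}$ are global and bounded by $C_*$. Apply the lemma to two sets of parameters, and use \eqref{P} for the difference of the two polynomials. This transfers Proposition~\ref{PROP:main} to the limit: for $\eps,\eps'\le\eps_0$ and $\eta,\eta'>0$,
\[
\sup_\cK\|v^\infty_{\eps,\eta,L}-v^\infty_{\eps',\eta',L'}\|\le C(\cK)\Big((|\eps-\eps'|+\eta+\eta')^\vartheta+e^{-\gamma\min(L,L')}\Big).
\]
Taking $\eps=\eps'$ proves (i). Taking $\eps'=0$ and letting $\eta,\eta'\to0$ and $L,L'\to\infty$ proves (ii). This covers both cases (M) and (V).

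Now let $\eps_N\to\eps$, and fix $\cK$ and $\zeta>0$. Let $L$ be a power of $2$. If $\eps_N>0$, then $L_*\le C(\cK,L)/\eps_N$ in Lemma~\ref{LEM:vol}. By \eqref{e0}, condition \eqref{cond} therefore holds with $M=1$ for all large $N$. Lemma~\ref{LEM:vol} and Proposition~\ref{PROP:main} show that it is likely that $v^N_{\eps_N}$ exists on $\cK$ and
\[
\sup_\cK|v^N_{\eps_N}-v^N_{\eps,\eta,L}|\le C(\cK)\Big(e^{-\gamma L/2}+(|\eps_N-\eps|+\eta)^\vartheta\Big).
\]
Choose $L$ large and $\eta$ small, and apply Lemma~\ref{LEM:poly} and part (i). We obtain polynomials $P_z$ such that $\sup_\cK\|v^\infty_\eps-P_z(Y^\infty)\|\le\zeta$, and such that $\sup_\cK|v^N_{\eps_N}-P_z(Y^N)|\le\zeta$ is likely.

Let $U^N=\av{u^N_{\eps_N}(t),\psi}$ and $U^\infty=\av{u^\infty_\eps(t),\psi}$. The matrix $\av{\Psi_\eps(t),\psi}$ has the form $\int h\,d\xi$. By Lemmas~\ref{LEM:G} and~\ref{LEM:gauss},
\[
\big\|\av{\Psi_{\eps_N}(t)-\Psi_\eps(t),\psi}\big\|_2\les|\eps_N-\eps|^{s/2}\|\psi\|_{L^2}\longrightarrow0 .
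\]
Integrate $P_{(t,x)}$ against $\psi$, and add $\av{\Psi_\eps(t),\psi}$ as a further variable. For every $\zeta>0$, this gives a basic tuple $Y$ and a ternary polynomial $P$ such that
\begin{equation}\label{fin}
\|U^\infty-P(Y^\infty)\|\le\zeta,\qquad\text{and}\qquad|U^N-P(Y^N)|\le\zeta\ \text{ is likely.}
\end{equation}

In case (M), apply \eqref{fin} to each pair $(t_i,\psi_i)$. By (H), the tuple of approximating polynomials converges strongly. The norm and the normalized trace of a fixed $*$-polynomial are Lipschitz on bounded sets, uniformly in $N$. Letting $\zeta\to0$ proves Theorem~\ref{THM:M}~(iii).

In case (V), let $U^j=\av{u^j_\eps(t),\psi}$, and let $Y_i^j$ be the $j$th entry of $\sqrt NY^N_i$. The variables $U^j-\sum_ip_i(\Gamma^\infty)Y_i^j$ are i.i.d. By \eqref{fin}, their second moment is at most $\zeta^2$. We combine this with \eqref{gram}, the convergence $\Gamma^N\to\Gamma^\infty$ and the law of large numbers. It follows that the event
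\[
\big|U^N-N^{-1/2}(U^j)_{j\le N}\big|\le3\zeta
\]
is likely. This is the averaged statement of Theorem~\ref{THM:V}. Finally, let $W_j=|\av{u^{N,j}(t)-u^j_\eps(t),\psi}|^2$, and set $W_j=1$ if the solution does not exist. The $W_j$ are exchangeable. By concavity,
\[
\E\min(W_j,1)\le\E\min\Big(\frac1N\sum_{i\le N}W_i,\ 1\Big)\longrightarrow0 ,
\]
which proves the statement for a fixed $j$.
\end{proof}

\end{document}
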